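\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[Quantitative hydrodynamics of DEP]{Quantitative hydrodynamics and local equilibrium for the directed exclusion process}
\author{Claude}
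\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Euler hydrodynamic limit of the directed exclusion process (DEP) with an explicit rate. At scale $N$, the height function is within $N^{9/14+o(1)}$ of its macroscopic counterpart, uniformly in the initial configuration and regardless of shocks. We also prove pointwise local equilibrium at every continuity point of the entropy solution, from arbitrary initial laws with a density profile. Both results extend to the half-line, where they yield self-organized criticality at the Euler scale. The last two statements settle problems left open by Saada, Sau and Shapira.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The directed exclusion process (DEP) is a conservative particle system on $\Z$, known in the physics literature as a finite-range relative of the Toom interface \cite{BPB94,SW23}. Each site is either occupied ($1$) or empty ($0$), and the following local moves take place at unit rate:
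\begin{enumerate}
\item the nearest-neighbor exchanges $10\to01$ and $01\to10$;
\item the move $110\to011$, which carries a particle two sites to the right;
\item the move $001\to100$, which does the same to a hole.
\end{enumerate}
Saada, Sau and Shapira \cite[Theorem 3.1]{SSS26} proved that, under hyperbolic scaling, the empirical density of DEP converges to the entropy solution of
\begin{equation}\label{eq:HDL}
\partial_tu+\partial_xG(u)=0,\qquad G(u)\coloneqq2u(1-u)(2u-1).
\end{equation}
Their proof uses a monotone coupling and the constructive method of \cite{BGRS02,BGRS06}. It gives no rate, and it identifies the local law of the process only for step initial data. In this paper we remove both limitations.

\subsection{Hydrodynamics}
Theorem \ref{th:rate} compares the height function of DEP with the primitive of $u$ on a space-time box of size $N$. For \emph{every} initial configuration, the dynamics adds at most $N^{9/14+\delta}$ to the initial error, except on an event of superpolynomially small probability. In macroscopic units, with $\eps=1/N$, this is a rate $\eps^{5/14-\delta}$. If $u$ is Lipschitz and stays away from $0$ and $1$, the bound improves to $N^{4/9+\delta}$, which is below the Gaussian fluctuations of a product initial law.

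Finer estimates are available for certain totally asymmetric models with a microscopic variational formula, see, e.g., \cite{Sep02}, and there are quantitative results in diffusive scaling, see \cite{MMM24} and references therein. We are not aware of an earlier rate, valid beyond shocks, for an exclusion process whose flux has an inflection point.

The use of height functions and viscosity solutions in this context goes back to \cite{Sep99,Rez01}. We double the variables, as Crandall and Lions did for numerical schemes \cite{CL84}, and we control stationary currents with a replacement argument from \cite{GJ14,GJS17}. The new ingredient is a random barrier. A stationary height function has a valley at a prescribed place with probability bounded below, and this valley survives along the characteristic. It allows us to compare DEP with equilibrium in a region much thinner than the cone of finite propagation.

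\subsection{Local equilibrium}
Conservation of local equilibrium for general Cauchy data is stated as an open problem in \cite[Remark 3.2]{SSS26}. The classical result of Landim \cite{Lan93} needs a strictly convex or concave flux and a product initial law. Bahadoran and Mountford \cite{BM06} allowed general initial laws for asymmetric exclusion, whose flux is strictly concave. The closest work is \cite{BMRS20}, where convexity is dispensed with for nearest-neighbor zero-range processes, at points of space-time continuity of $u$. That proof exploits the fact that interfaces between coupled copies do not cross, and it gives no rate.

Theorem \ref{th:local} solves the problem of \cite{SSS26}, with no assumption on the initial law beyond the existence of a profile. It follows from a quantitative statement (Theorem \ref{th:sandwich}): after a long time, DEP lies between two stationary copies at \emph{all} sites of a macroscopic interval. We too rely on non-crossing. We show that a discrepancy which survives for a long time would force $G$ to be almost affine. This is a microscopic analogue of Marconi's length estimate for conservation laws \cite{Mar18}.

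\subsection{Dynamics with boundary}
On the half-line with a closed boundary, DEP is expected to drive itself to the critical density $1/2$. This is known for the Toom interface \cite{CK20}, and is posed as an open problem for DEP in \cite[Section 1.3]{SSS26}. Theorem \ref{th:half} gives the hydrodynamic limit on the half-line. It also shows that, at any macroscopic position and after a finite macroscopic time, the local law is the Bernoulli measure of density $1/2$.

\subsection*{Organization of the paper}
Section \ref{sec:model} sets up the model, and Section \ref{sec:results} states the results on $\Z$. Section \ref{sec:coupling} develops the properties of the coupling that we need. The limit theorems are proved in Section \ref{sec:proofs}, and the half-line is treated in Section \ref{sec:half}.

\section{Model and first properties}\label{sec:model}

\subsection{Model}
Let $\X\coloneqq\{0,1\}^\Z$. For $x\in\Z$, the map $\Phi_x:\X\to\X$ exchanges $\eta(x)$ with the first of $\eta(x+1),\eta(x+2)$ that differs from it, and does nothing if the three values agree. DEP is the Markov process $(\eta_t)_{t\ge0}$ with generator
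\[
\cL f=\sum_{x\in\Z}\cL_xf,\qquad \cL_xf\coloneqq f\circ\Phi_x-f,
\]
and semigroup $(\cP_t)_{t\geq0}$. The hole process $1-\eta_t$ is again a DEP. The Bernoulli product measures $\nu_p$, $p\in[0,1]$, are invariant, both on $\Z$ and on large tori \cite[Proposition 2.3 and its proof]{SSS26}. We write $\tau_x\eta\coloneqq\eta(\cdot+x)$.

\subsection{Height function}
The \emph{height function} $h$ of $(\eta_t)_{t\ge0}$ is defined by
\[
h(x,t)-h(x-1,t)=\eta_t(x),\qquad x\in\Z,
\]
and by letting $-h(0,t)$ be the net number of particles that have crossed the bond $(0,1)$ from left to right during $[0,t]$. We interpolate linearly in $x$. The drift of $h(y,\cdot)$ is $-j_y$, where
\begin{equation}\label{eq:current}
\begin{aligned}
j_y&=\eta(y)-\eta(y+1)+a_{y-1}+a_y,\\
a_y&=\eta(y)\eta(y+1)(1-\eta(y+2))-(1-\eta(y))(1-\eta(y+1))\eta(y+2).
\end{aligned}
\end{equation}
Thus $\nu_p(j_y)=2\nu_p(a_y)=G(p)$. We shall use that $G(1-p)=-G(p)$, that $G'''=-24$, and that $|G|\le1$, $|G'|\le2$ and $|G''|\le12$ on $[0,1]$.

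\subsection{Conventions}
Throughout, $N\ge2$ is a large real parameter and $v\coloneqq300$ is a crude bound on the speed of propagation. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $n$, its complement has probability at most $C_nN^{-n}$. The constant $C_n$ may depend on the parameters called $\delta$ and $\kappa$ below. It never depends on initial configurations, densities or space-time locations. Polynomially many such events may therefore be intersected. We write $X\prec Y$ if, for every $\delta>0$, $|X|\le N^\delta Y$ w.o.p.

\section{Hydrodynamic limit and local equilibrium}\label{sec:results}

A \emph{macroscopic height function} is a Lipschitz function $U$ on $\R\times[0,\infty)$ such that $u\coloneqq\partial_xU$ is a $[0,1]$-valued entropy solution of \eqref{eq:HDL} and $\partial_tU=-G(u)$ a.e. It is determined by $U(\cdot,0)$. The class is invariant under the rescaling $U\mapsto\eps^{-1}U(\eps\,\cdot,\eps\,\cdot)$, so we may compare $h$ and $U$ in microscopic units.

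\begin{theorem}[Quantitative hydrodynamic limit]\label{th:rate}
Let $\delta>0$ and $\eta_0\in\X$, let $U$ be a macroscopic height function, and set
\[
e_N\coloneqq\sup_{|x|\le(v+2)N}|h(x,0)-U(x,0)|.
\]
\begin{enumerate}[(a)]
\item With overwhelming probability,
\[
\sup_{|x|\le N,\ 0\le t\le N}|h(x,t)-U(x,t)|\le e_N+N^{9/14+\delta}.
\]
\item If, for some $\kappa>0$, we have $\kappa\le u\le1-\kappa$ and $|\partial_xu|\le(\kappa N)^{-1}$ on $\R\times[0,N]$, then the exponent $9/14$ can be replaced by $4/9$.
\end{enumerate}
\end{theorem}

As in \cite{SSS26}, laws $(\mu_\eps)_\eps$ on $\X$ are \emph{associated} to a measurable profile $u_0:\R\to[0,1]$ if $\eps\sum_xf(\eps x)\eta(x)\to\int fu_0$ in $\mu_\eps$-probability for all $f\in C_c(\R)$. By monotonicity, $\eps h(x/\eps,0)$ then converges in probability to $\int_0^xu_0$, locally uniformly in $x$. For the product measures with marginals $\eps^{-1}\int_{\eps(x-1)}^{\eps x}u_0$, Hoeffding's inequality bounds this initial error by $\eps^{1/2-\delta}$. Taking $N=T/\eps$ in Theorem \ref{th:rate} gives the following.

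\begin{corollary}\label{cor:macro}
Let DEP start from laws associated to $u_0$, and let $U$ be the macroscopic height function with $U(x,0)=\int_0^xu_0$. For every $T>0$,
\[
\mathcal E_\eps\coloneqq\sup_{|x|\le T,\ 0\le t\le T}|\eps h(x/\eps,t/\eps)-U(x,t)|\xrightarrow{\eps\to0}0\quad\text{in probability}.
\]
For the product measures above and every $\delta>0$, $\mathcal E_\eps\le\eps^{5/14-\delta}$ w.o.p. If in addition $u$ is Lipschitz and bounded away from $0$ and $1$ on $\R\times[0,T]$, then $\mathcal E_\eps\le\eps^{1/2-\delta}$ w.o.p.
\end{corollary}

\begin{remark}
After a summation by parts, the first assertion is \cite[Theorem 3.1]{SSS26}. The almost sure version \cite[Theorem 6.1]{SSS26} follows from Theorem \ref{th:rate} and the Borel--Cantelli lemma. The exponent $1/2$ is optimal, by the central limit theorem at time $0$. We do not claim that $5/14$ is optimal, and we have not been able to reach $1/2$ in the presence of shocks.
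\end{remark}

Let $(\zeta_x)_{x\in\Z}$ be i.i.d.\ uniform variables on $(0,1)$. For $q\in\R$, let $\xi^q$ be the DEP started from $\xi_0^q(x)\coloneqq\mathbf 1_{\{\zeta_x\le q\}}$. All copies are driven by the same clocks (Section \ref{sec:graphical}), which are independent of $\zeta$. Hence $\xi^q_t$ is nondecreasing in $q$, and has law $\nu_q$ for $q\in[0,1]$.

\begin{theorem}[Comparison with equilibrium]\label{th:sandwich}
Let $\delta>0$, $e\ge0$ and $0\le\lambda\le\rho\le1$. Assume that $\eta_0\in\X$ satisfies
\begin{equation}\label{eq:excess}
\lambda(y-x)-e\le h(y,0)-h(x,0)\le\rho(y-x)+e
\end{equation}
for all integers $x<y$ in $[-(v+1)N,(v+1)N]$. Set $\theta\coloneqq3\big((e+N^{1/2+\delta})/N\big)^{1/3}$. Then, w.o.p.,
\[
\xi_N^{\lambda-\theta}(z)\le\eta_N(z)\le\xi_N^{\rho+\theta}(z)\qquad\text{for all integers }|z|\le N.
\]
\end{theorem}

For instance, if $\eta_0$ is periodic with density $\rho$ and $f$ is a local function, then $\E f(\eta_t)=\nu_\rho(f)+O(t^{-1/6+\delta})$.

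\begin{theorem}[Local equilibrium]\label{th:local}
Let $(\mu_\eps)_\eps$ be any laws associated to a measurable profile $u_0$, and let $u$ be the entropy solution of \eqref{eq:HDL} with datum $u_0$. For every $t>0$ and every continuity point $x$ of $u(\cdot,t)$,
\[
\lim_{\eps\to0}\tau_{\lfloor x/\eps\rfloor}\big(\mu_\eps\cP_{t/\eps}\big)=\nu_{u(x,t)}\qquad\text{weakly}.
\]
\end{theorem}

\section{The coupling: definition and properties}\label{sec:coupling}

\subsection{Graphical construction}\label{sec:graphical}
We use the coupling of \cite[Section 4.1]{SSS26}. Each site $x$ carries two independent rate-one Poisson clocks, labeled $\alpha\in\{0,1\}$. When clock $\alpha$ rings at $x$, every copy whose value at $x$ equals $\alpha$ is updated by $\Phi_x$.

For two copies $\eta,\xi$ with height functions $h,k$, we put $D\coloneqq h-k$, a $1$-Lipschitz function of $x$. A site $w$ is a \emph{positive discrepancy} if $\eta(w)>\xi(w)$, that is, if $D(w)=D(w-1)+1$. Given a ring at $x$, we write
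\[
I\coloneqq\{x,x+1,x+2\},\qquad J\coloneqq\{x-1\}\cup I,
\]
and mark by a prime the values just after the ring.

\begin{lemma}\label{lem:ring}
Consider a ring at $x$.
\begin{enumerate}[(a)]
\item $D'=D$ outside $\{x,x+1\}$, and $\min_JD\le D'\le\max_JD$ on $J$.
\item If $\eta\le\xi$ on $I$, then $\eta'\le\xi'$ on $I$.
\item Suppose that $w\in I$ is a positive discrepancy before the ring, and that $I$ contains a positive discrepancy after it. Then $\max_JD$ is attained at a site $\ge w$, and $\min_JD$ is attained at a site $\le w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the heights at $x$ and $x+1$ can change. Inspection of the eight configurations on $I$ gives
\begin{align*}
\alpha=1:&\quad h'(x)=\max\{h(x-1),h(x+2)-2\},&h'(x+1)&=\min\{h(x+1),h'(x)+1\},\\
\alpha=0:&\quad h'(x)=\min\{h(x-1)+1,h(x+2)\},&h'(x+1)&=\max\{h(x+1),h'(x)\}.
\end{align*}
These maps are nondecreasing in $h|_J$ and commute with the addition of constants, which proves (a).

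(b) By particle-hole symmetry, take $\alpha=1$. If $\eta(x)=0$, then $\eta$ is unchanged, while $\xi$ can decrease only at $x$. If $\xi=111$ on $I$, there is nothing to prove. In the remaining case, both particles at $x$ jump, to the first holes $y_\eta\le y_\xi$ on their right. Then $\eta'(x)=0$ and $\xi'(y_\eta)=1$, so the order is preserved.

(c) If the first claim fails, some $z\in J$ with $z<w$ has $D(z)>D(w)=D(w-1)+1$. This forces $z=x-1$, $w=x+2$ and $(\eta,\xi)=(001,110)$ on $I$. If the second claim fails, some $z\in J$ with $z>w$ has $D(z)<D(w-1)=D(w)-1$. This forces $w=x$, $z=x+2$ and $(\eta,\xi)=(100,011)$. In both cases, either clock produces $\eta'\le\xi'$ on $I$, contrary to the assumption.
\end{proof}

\subsection{Backward paths}
A \emph{path from} $(z,t)\in\Z\times\R_+$ is a right-continuous step function $\gamma:[0,t]\to\Z$ with $\gamma(t)=z$, which jumps only at rings, and only between two sites of the corresponding set $J$.

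The expected number of ways to make $n$ successive jumps backward from $(z,t)$ is at most $(24t)^n/n!$, and jumps have length at most $3$. Hence a.s.\ there is no explosion. Taking $n=\lceil100N\rceil$, we also find that, w.o.p.,
\begin{equation}\label{eq:speed}
\text{every path from $(z,t)$, with $|z|\le2N$ and $t\le N$, stays within distance $vN$ of $z$.}
\end{equation}
Moreover, w.o.p.\ no clock in $[-2N^4,2N^4]$ rings more than $\log N$ times in any of the unit intervals covering $[0,N]$. On this event, every copy satisfies
\begin{equation}\label{eq:timecont}
|h(x,t)-h(x,s)|\le C(1+|t-s|)\log N,\qquad|x|\le N^4,\quad s,t\in[0,N].
\end{equation}

\begin{lemma}\label{lem:paths}
Let $\eta,\xi$ be coupled copies, and fix $(z,t)$.
\begin{enumerate}[(a)]
\item There are paths $\gamma^\pm$ from $(z,t)$ such that
\begin{equation}\label{eq:pathineq}
D(\gamma^-(s),s)\le D(z,t)\le D(\gamma^+(s),s),\qquad s\in[0,t].
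\end{equation}
\item If $\eta_t(z)>\xi_t(z)$, there is a path $y$ from $(z,t)$ with the following property. For every coupled copy $\tilde\xi\le\xi$, the paths in (a) for the pair $(\eta,\tilde\xi)$ can be chosen so that $\gamma^-\le y\le\gamma^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by applying Lemma \ref{lem:ring}(a) backward in time.

For (b), we first build $y$ backward, so that $y(s)$ is always a positive discrepancy of $(\eta,\xi)$. At a ring with $y'\notin I$, we set $y=y'$. If $y'\in I$, Lemma \ref{lem:ring}(b) provides a positive discrepancy $y\in I$ before the ring. Note that $y(s)$ is a positive discrepancy of $(\eta,\tilde\xi)$ as well.

Now let $D$ refer to $(\eta,\tilde\xi)$, and suppose that $\gamma=\gamma^+$ satisfies $\gamma'\ge y'$ just after a ring. There are two cases.
\begin{itemize}
\item $y'\notin I$. If $\gamma'\notin\{x,x+1\}$, keep $\gamma=\gamma'$. Otherwise $y=y'\le x-1$, and we let $\gamma$ be any maximizer of $D$ on $J$.
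\item $y'\in I$. If $\gamma'>x+2$, keep $\gamma=\gamma'$. Otherwise $\gamma'\in I$, and by Lemma \ref{lem:ring}(c) we may let $\gamma$ be a maximizer of $D$ on $J$ with $\gamma\ge y$.
\end{itemize}
In both cases $\gamma\ge y$ and $D(\gamma)\ge D'(\gamma')$. The path $\gamma^-$ is built in the same way from minimizers. Indeed, if $y'\notin I$ and $\gamma'\in\{x,x+1\}$, then $y'\ge x+3$, so any minimizer will do. If $y'\in I$, we keep $\gamma'$ when $\gamma'<x$, and use Lemma \ref{lem:ring}(c) otherwise.
\end{proof}

By \eqref{eq:speed} and \eqref{eq:pathineq}, modifying $\eta_0$ outside $[-(v+2)N,(v+2)N]$ w.o.p.\ leaves $h$ unchanged on $[-N,N]\times[0,N]$.

\subsection{Stationary copies}
Along a characteristic, the stationary height function fluctuates less than diffusively.

\begin{proposition}\label{pr:char}
Let $k$ be the height function of a DEP $\xi$ with law $\nu_p$, and let $c\coloneqq G'(p)$. Uniformly in $p\in[0,1]$, $x\in\R$ and $\tau\in[1,N]$,
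\[
\sup_{0\le s\le\tau}\big|k(x+cs,s)-k(x,0)-(pc-G(p))s\big|\prec\tau^{3/8}.
\]
\end{proposition}

\begin{proof}
By translation invariance and \eqref{eq:timecont}, it is enough to treat $x\in[0,1]$ and one fixed $s\le\tau$. Put $m\coloneqq\lceil\tau^{3/4}\rceil$, $b\coloneqq\lceil\tau^{1/2}\rceil$ and $\bar\xi\coloneqq\xi-p$.

\emph{Step 1: averaging in space.} Let $\bar k(r)\coloneqq m^{-1}\int_0^mk(x+cr+z,r)\,\dd z$. By Hoeffding's inequality,
\[
\bar k(r)-k(x+cr,r)-pm/2\prec\sqrt m,
\]
so it suffices to prove the estimate for $\bar k(s)-\bar k(0)$. Let $\Lambda_r\coloneqq\Z\cap(x+cr,x+cr+m]$. The variable $\bar k(r)$ is a combination of the heights $k(y,r)$ with weights $m^{-1}\mathbf 1_{\Lambda_r}(y)$, up to errors $O(1/m)$ at boundedly many sites. Dynkin's formula and \eqref{eq:current} thus give
\[
\bar k(s)-\bar k(0)=\int_0^s\frac1m\sum_{y\in\Lambda_r}\big(c\,\xi_r(y)-2a_y(\xi_r)\big)\,\dd r+M_s+O(\tau/m).
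\]
The martingale $M$ has jumps of size $O(1/m)$, occurring at rate $O(m)$. Hence $M_s\prec\sqrt{\tau/m}$.

Expand $2a_y$ as a polynomial in $\bar\xi$. The constant term is $G(p)$, and the coefficients of the linear terms add up to $c$. After shifting indices, at a cost $O(1/m)$, the integrand is therefore $pc-G(p)$ plus a linear combination, with bounded coefficients, of the three functions
\[
V_r\coloneqq\frac1m\sum_{y\in\Lambda_r}w_y\,\bar\xi(y),\qquad w_y=\bar\xi(y-1),\quad\bar\xi(y-2),\quad\text{or}\quad\bar\xi(y-2)\bar\xi(y-1).
\]
It remains to show that $\int_0^sV_r(\xi_r)\,\dd r\prec\tau^{3/8}$.

\emph{Step 2: decomposition.} As in \cite{GJS17}, we use the identity
\[
\bar\xi(y)=\frac1b\sum_{z=y}^{y+b-1}\bar\xi(z)+\sum_{z=y}^{y+b-1}\Big(1-\frac{z-y+1}b\Big)\big(\xi(z)-\xi(z+1)\big).
\]
It gives $V_r=R+\sum_zY_z\,(\xi(z)-\xi(z+1))$, where
\[
R\coloneqq\frac1{mb}\sum_z\bar\xi(z)\sum_{\substack{y\in\Lambda_r\\z-b<y\le z}}w_y,\qquad
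Y_z\coloneqq\frac1m\sum_{\substack{y\in\Lambda_r\\z-b<y\le z}}\Big(1-\frac{z-y+1}b\Big)w_y.
\]
At most $2m$ values of $z$ contribute. The sums over $y$ depend only on the sites to the left of $z$. Under $\nu_p$, they are sums of at most $b$ bounded martingale differences. Azuma's inequality gives $Y_z\prec\sqrt b/m$. Applied once more to the sum over $z$, after truncating its coefficients, it gives $R\prec(mb)^{-1/2}$. Since $|R|\le1$, stationarity and Jensen's inequality for high moments yield
\[
\int_0^sR\,\dd r\prec\tau(mb)^{-1/2}\le\tau^{3/8}.
\]

\emph{Step 3: the gradient terms.} Fix $\delta>0$ and put $B\coloneqq N^\delta\sqrt b/m$. Replacing $Y_z$ by $\hat Y_z\coloneqq Y_z\mathbf 1_{\{|Y_z|\le B\}}$ changes the time integral by a variable whose $L^1$ norm is superpolynomially small. Let $\hat V_r\coloneqq\sum_z\hat Y_z(\xi(z)-\xi(z+1))$, and let $\nabla_zf$ be the increment of $f$ under the exchange of sites $z$ and $z+1$. Since $\hat Y_z$ is invariant under this exchange, for $\beta\in\R$ and $\|f\|_{L^2(\nu_p)}=1$ we have
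\[
\beta\,\nu_p(\hat V_rf^2)\le\sum_{z:\,Y_z\not\equiv0}|\beta|B\,\|\nabla_zf\|_2\le m\beta^2B^2+\frac12\sum_z\|\nabla_zf\|_2^2\le m\beta^2B^2-\nu_p(f\cL f).
\]
The last step uses $-\nu_p(f\cL f)=\frac12\sum_z\|f\circ\Phi_z-f\|_2^2$. Differentiating the $L^2(\nu_p)$ norm of the Feynman--Kac evolution (cf.\ \cite[Appendix 1, Section 7]{KL99}), we obtain
\[
\E\exp\Big(\beta\int_0^s\hat V_r(\xi_r)\,\dd r\Big)\le\exp(\tau m\beta^2B^2).
\]
This computation is carried out on a large torus, and it passes to $\Z$ because $\hat V_r$ is bounded and local. It follows that $\int_0^s\hat V_r\,\dd r\prec B\sqrt{\tau m}\le CN^\delta\tau^{3/8}$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

We now use stationary copies as barriers. Given $p\in(0,1)$, $c=G'(p)$, a base point $(x_0,t_0)$ and a function $F$, we set
\begin{equation}\label{eq:sharp}
F^\sharp(z,s)\coloneqq F(x_0-cr+z,s)-F(x_0,t_0)-p(z-cr)-G(p)r,\qquad r\coloneqq t_0-s.
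\end{equation}
This is the deviation of $F$ from the affine solution of slope $p$ through the base point, seen from the characteristic. In particular $F^\sharp(0,t_0)=0$.

\begin{lemma}[Thin cylinders]\label{lem:cyl}
There is an absolute constant $K$ with the following property. Let $\delta>0$, $\tau\in[1,N]$, $W\ge N^\delta\tau^{3/8}$ and $p\in(0,1)$, and put $\ell\coloneqq W^2/\min\{p,1-p\}$. Let $\eta_0\in\X$, $x_0\in\Z$ and $0\le s_0<t_0\le s_0+\tau$. Then, w.o.p., the following event does not occur:
\begin{equation}\label{eq:bad}
h^\sharp\le3W\ \text{ on }[-\ell,\ell]\times[s_0,t_0]\qquad\text{and}\qquad h^\sharp(\cdot,s_0)\le-KW\ \text{ on }[-\ell,\ell].
\end{equation}
\end{lemma}

\begin{proof}
Call this event $E$. At time $s_0$, start a copy $\xi$ from a sample of $\nu_p$ independent of the clocks, and let $k$ be its height function. With $X(s)\coloneqq x_0-c(t_0-s)$, define
\[
Z(z,s)\coloneqq k(X(s)+z,s)-k(X(s_0),s_0)-pz-(pc-G(p))(s-s_0)-W.
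\]
Then $h^\sharp-Z$ equals $h-k$, evaluated at $(X(s)+z,s)$, plus a constant.

The function $Z(\cdot,s_0)+W$ is a centered two-sided random walk with bounded steps. Its variance at $\pm\ell$ is $p(1-p)\ell+O(1)$, and $p(1-p)\ell\in[W^2/2,W^2]$. By the Berry--Esseen theorem and Kolmogorov's maximal inequality, there are absolute constants $K$ and $c_0>0$ such that, for large $N$, the event
\[
\mathcal V\coloneqq\Big\{Z(\ell,s_0)\ge4W,\quad Z(-\ell,s_0)\ge4W,\quad\min_{|z|\le\ell}Z(z,s_0)\ge-(K-1)W\Big\}
\]
has probability at least $c_0$. By Proposition \ref{pr:char}, the event
\[
\mathcal G\coloneqq\big\{|Z(z,s)-Z(z,s_0)|\le W/2\ \text{ for }z\in\{0,\pm\ell\}\text{ and }s\in[s_0,t_0]\big\}
\]
holds w.o.p.

On $E\cap\mathcal V\cap\mathcal G$, the function $h^\sharp-Z$ is at least $W/2$ at $(0,t_0)$. It is at most $-W/2$ on the bottom and on the two sides of the cylinder. Follow the path $\gamma^+$ of Lemma \ref{lem:paths}(a) backward from $(x_0,t_0)$. It either reaches the bottom or comes within distance $3$ of a side. As $h-k$ is $1$-Lipschitz in space, both possibilities contradict \eqref{eq:pathineq} once $W>3$.

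Hence $E\cap\mathcal V\subset\mathcal G^c$. The event $E$ depends only on the clocks, and $\mathcal V$ only on $\xi_{s_0}$. They are thus independent, and $\P(E)\le\P(\mathcal G^c)/c_0$.
\end{proof}

\section{Entropy solutions and proofs of limit theorems}\label{sec:proofs}

\subsection{Entropy solutions}\label{sec:entropy}
We use the following known facts about \eqref{eq:HDL}.

\begin{enumerate}[(F1)]
\item Macroscopic height functions are the viscosity solutions of $\partial_tU+G(\partial_xU)=0$ with slopes in $[0,1]$ \cite{KR02}. In particular \cite{Bar94}, if a $C^1$ subsolution lies below $U$ on the bottom and sides of a space-time parallelogram, then it lies below $U$ inside. Moreover, two such solutions satisfy
\[
\sup_{|x|\le R}(U-\tilde U)(x,t)\le\sup_{|x|\le R+2t}(U-\tilde U)(x,0).
\]
\item A jump from $u^-$ (left) to $u^+$ (right), moving at the Rankine--Hugoniot speed $\sigma$, is admissible if and only if its chord lies below the graph of $G$ when $u^-<u^+$, and above it when $u^->u^+$. This implies $G'(u^+)\le\sigma\le G'(u^-)$. Entropy solutions form an $L^1$ contraction, and those with BV data are locally BV in space-time. For the latter, $\TV\big(B(u(\cdot,t))\big)$ is nonincreasing in $t$ whenever $B$ is $C^1$ and nondecreasing. The last property follows from front tracking, because Riemann solutions are monotone. See \cite{Daf16}.
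\item If $u_0$ is bounded with compact support and $t>0$, then $G'(u(\cdot,t))$ has finite total variation and $u(\cdot,t)$ has finite $2$-variation. These are \cite[Theorems 2 and 3]{Mar18} for a cubic flux; the first statement goes back to \cite{Che86}.
\end{enumerate}

If $U$ is a macroscopic height function, then so is $x-U$. Likewise, $x-h$ is the height function of the holes. It will therefore suffice to prove one-sided bounds.

Theorem \ref{th:local} assumes continuity in space at one time only. The next lemma turns this into information at slightly earlier times.

\begin{lemma}\label{lem:back}
Let $u$ be a $[0,1]$-valued entropy solution, let $t>0$, let $x$ be a continuity point of $u(\cdot,t)$, and put $\rho\coloneqq u(x,t)$. For all $\theta,R>0$,
\[
\lim_{s\downarrow0}\frac1s\,\mathrm{Leb}\big\{y:\ |y-x|\le Rs,\ |u(y,t-s)-\rho|>\theta\big\}=0.
\]
\end{lemma}

\begin{proof}
By finite speed of propagation, we may assume that $u_0$ has compact support. Let $B_0(q)\coloneqq\int_0^q|G''|$. If $q$ and $q'$ lie on the same side of $1/2$, then $|B_0(q)-B_0(q')|=|G'(q)-G'(q')|$. Otherwise $|B_0(q)-B_0(q')|\le12|q-q'|^2$. By (F3), the function $g\coloneqq B_0(u(\cdot,t/2))$ has finite variation.

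For $\theta'\le\theta$, choose a smooth $\chi:\R\to[0,1]$ that is supported in $(\rho-\theta',\rho+\theta')$, equals $1$ near $\rho$, and is monotone on each side of $\rho$. Set $B(q)\coloneqq\int_0^q\chi|G''|$. By the coarea formula and dominated convergence,
\[
\omega\coloneqq\TV\big(B(u(\cdot,t/2))\big)=\int\chi(B_0^{-1}(a))\,\mathrm{Per}\{g>a\}\,\dd a\xrightarrow{\theta'\to0}0.
\]
Approximate $u(\cdot,t/2)$ in $L^1$ by step functions obtained by sampling its values. Let $u^n$ be the entropy solutions with these data at time $t/2$. By (F2), $\TV(B(u^n(\cdot,r)))\le\omega$ for all $r\ge t/2$.

Let $c\coloneqq G'(\rho)$ and $Q(q)\coloneqq\int_\rho^q\chi'\,(G'-c)$, so that $|Q|\le12\theta'$ on $[0,1]$. By the chain rule for BV functions, the measure
\[
(\partial_r+c\,\partial_y)\chi(u^n)+\partial_yQ(u^n)
\]
is carried by the shocks of $u^n$. Along a shock, its density with respect to $\dd r$ is
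\[
\int_{u^-}^{u^+}\chi'\,(G'-\sigma)=\chi(u^+)(G'(u^+)-\sigma)-\chi(u^-)(G'(u^-)-\sigma)-\int_{u^-}^{u^+}\chi G''.
\]
By (F2), this is at most $|B(u^+)-B(u^-)|$.

Let $s<t/2$ and $I_s\coloneqq[x-(R+2)s,x+(R+2)s]$. Integrate over the parallelogram $\{(y,r):y\in I_s-c(t-r),\ t-s\le r\le t\}$, and let $n\to\infty$. This gives
\[
\int_{I_s}\chi(u(y,t))\,\dd y\le\int_{I_s-cs}\chi(u(y,t-s))\,\dd y+(\omega+24\theta')s.
\]
For small $s$, the left-hand side equals $|I_s|$. Hence the set of $y\in I_s-cs$ where $\chi(u(y,t-s))=0$ has measure at most $(\omega+24\theta')s$. Since $I_s-cs\supset[x-Rs,x+Rs]$, letting $\theta'\to0$ concludes the proof.
\end{proof}

\subsection{The rate of convergence}

\begin{proof}[Proof of Theorem \ref{th:rate}(a)]
We bound $h-U$ from above. We may take $\delta$ small and $N$ large. By (F1), we may assume that $U(\cdot,0)=h(\cdot,0)$. By finite propagation for $h$ and $U$, we may also assume that $\eta_0$ is alternating outside $[-(v+2)N,(v+2)N]$. Thus $|h(x,0)-x/2|\le CN$ for all $x$. With $K$ from Lemma \ref{lem:cyl}, set
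\[
W\coloneqq N^{3/14+\delta},\qquad\tau\coloneqq\lfloor N^{4/7}\rfloor,\qquad A\coloneqq16W^3,\qquad f\coloneqq(K+3)W/\tau.
\]

\emph{Step 1: doubling the variables.} Consider the convex $C^2$ function
\[
\varphi(a)\coloneqq\max\{a,0\}-\frac A2\log\Big(1+\frac{|a|}A\Big).
\]
It satisfies $0<\varphi'<1$, $\varphi(a)\ge a/2+|a|/4-A$, and
\begin{equation}\label{eq:phi}
\mu(a)\coloneqq\min\{\varphi'(a),1-\varphi'(a)\}=\frac A{2(A+|a|)},\qquad\varphi''(a)=\frac{2\mu(a)^2}A.
\end{equation}
The curvature is made small at extreme slopes, where the cylinders of Lemma \ref{lem:cyl} are wide.

We work on the event that \eqref{eq:timecont} holds and that \eqref{eq:bad} fails for all integers $|x_0|\le N^3$, all integers $0\le s_0<t_0\le N$ with $t_0-s_0\le\tau$, and all $p=\varphi'(a)$ with $a\in\Z$, $|a|\le2N^3$. This event holds w.o.p. Let $(x_0,y_0,t_0)$ maximize
\[
\Psi(x,y,t)\coloneqq h(x,t)-U(y,t)-\varphi(x-y)-\frac{|y|}N-ft
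\]
over the integers $|x|,|y|\le N^3$ and $0\le t\le N$. Call the maximum $\Psi_*$. By \eqref{eq:timecont}, at real points of the same box we have
\begin{equation}\label{eq:realmax}
\Psi\le\Psi_*+C\log N.
\end{equation}
Put $a\coloneqq x_0-y_0$. We have
\[
0=\Psi(0,0,0)\le\Psi_*\le CN\log N-\frac{|a|}4-\frac{|y_0|}N.
\]
Hence $|a|\le CN\log N$ and $|y_0|\le CN^2\log N$, so $(x_0,y_0)$ is far from the boundary of the box.

We claim that $t_0<\tau$. Assume the contrary until the end of Step 3.

\emph{Step 2: localization.} Let $p\coloneqq\varphi'(a)$ and
\[
\ell\coloneqq\frac{W^2}{\mu(a)}=\frac{A+|a|}{8W}.
\]
Note that $\ell+2\tau\le N$. By \eqref{eq:phi}, $\varphi''\le8\mu(a)^2/A$ on $[a-2\ell,a+2\ell]$. Therefore
\begin{equation}\label{eq:taylor}
\varphi(a+z)-\varphi(a)-pz\le\frac{16\mu(a)^2\ell^2}A=W,\qquad|z|\le2\ell.
\end{equation}
Define $h^\sharp$ by \eqref{eq:sharp} with base point $(x_0,t_0)$, and $U^\sharp$ with base point $(y_0,t_0)$. Let
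\[
M(s)\coloneqq\max_{|z|\le\ell}h^\sharp(z,s),\qquad m(s)\coloneqq\min_{|z|\le\ell}U^\sharp(z,s).
\]
Apply \eqref{eq:realmax} at $(x_0-cr+z,\,y_0-cr+z',\,s)$, with $r=t_0-s\in[0,\tau]$ and $|z|,|z'|\le\ell$. It gives
\[
h^\sharp(z,s)-U^\sharp(z',s)\le\varphi(a+z-z')-\varphi(a)-p(z-z')+1+C\log N-fr.
\]
Together with \eqref{eq:taylor}, this yields
\begin{equation}\label{eq:Mm}
M(s)\le m(s)+2W-f(t_0-s),\qquad s\in[t_0-\tau,t_0].
\end{equation}
Let $s_0$ be the largest integer in $[t_0-\tau,t_0]$ with $M(s_0)\le-KW$. If there is none, set $s_0\coloneqq t_0-\tau$. Since $M(t_0)\ge0$, we have $s_0<t_0$. Every $s\in[s_0,t_0]$ is within distance $1$ of an integer time at which $M>-KW$. By \eqref{eq:timecont}, $M(s)\ge-(K+1)W$, and \eqref{eq:Mm} gives
\begin{equation}\label{eq:mlow}
m(s)\ge-(K+3)W,\qquad s\in[s_0,t_0].
\end{equation}

\emph{Step 3: a barrier for $U$.} The function $U^\sharp$ is a viscosity solution of $\partial_sU^\sharp+\tilde G(\partial_zU^\sharp)=0$, where
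\[
\tilde G(q)\coloneqq G(p+q)-G(p)-cq,\qquad|\tilde G(q)|\le10q^2\quad\text{for }|q|\le1.
\]
Suppose that $m(s_1)>W$ for some $s_1\in[s_0,t_0]$. Put $q_0\coloneqq2(K+4)W/\ell$, so that $q_0\le C/W$. The function
\[
\beta(z,s)\coloneqq W-(K+4)W\frac{z^2}{\ell^2}-10q_0^2(s-s_1)
\]
is a subsolution on $[-\ell,\ell]\times[s_1,t_0]$. It lies below $U^\sharp$ on the bottom, and also on the sides by \eqref{eq:mlow}. By (F1),
\[
0=U^\sharp(0,t_0)\ge W-C\tau/W^2.
\]
This is impossible, since $\tau\le W^{8/3}$. Hence $m\le W$ on $[s_0,t_0]$.

By \eqref{eq:Mm}, $M(s)\le3W-f(t_0-s)$ on $[s_0,t_0]$. In particular $M(s_0)\le-KW$, also in the case $s_0=t_0-\tau$. Thus \eqref{eq:bad} occurs, which we had excluded. This proves the claim.

\emph{Step 4: conclusion.} Since $t_0<\tau\le A$ and $h(x_0,0)-h(y_0,0)\le\max\{a,0\}$, \eqref{eq:timecont} gives
\[
\Psi_*\le\max\{a,0\}-\varphi(a)+C\tau\log N\le CA\log N.
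\]
Taking $x=y$ in \eqref{eq:realmax}, we find on $[-N,N]\times[0,N]$ that
\[
h-U\le CA\log N+fN\le N^{9/14+4\delta}.
\]
As $\delta$ is arbitrary, this proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}(b)]
Here no doubling is needed. Modify $\eta_0$ outside $[-(v+2)N,(v+2)N]$ so that $|h(\cdot,0)-U(\cdot,0)|\le e_N+2$ on $\R$. For small $\delta$, take
\[
W\coloneqq N^{1/3-\delta},\qquad\tau\coloneqq\lfloor N^{8/9-6\delta}\rfloor,\qquad f\coloneqq(K+3)W/\tau,
\]
so that $W\ge N^\delta\tau^{3/8}$. As before, we work on the event that \eqref{eq:timecont} holds and that \eqref{eq:bad} fails for all relevant integers $x_0,s_0,t_0$, now with $p=u(x_0,t_0)$. Let $\Psi_*$ be the maximum of
\[
\Psi(x,t)\coloneqq h(x,t)-U(x,t)-e_N-\frac{|x|}N-ft
\]
over the integers $|x|\le N^3$ and $0\le t\le N$, attained at $(x_0,t_0)$. Suppose that $\Psi_*\ge(K+2)W$. Then $t_0>0$ and $|x_0|\le CN^2\log N$.

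The Lipschitz solution $u$ equals $p$ along the characteristic through $(x_0,t_0)$. Hence $U^\sharp(0,s)=\partial_zU^\sharp(0,s)=0$. Since $\ell\le W^2/\kappa$, we get $U^\sharp\le\ell^2/(2\kappa N)\le W$ for $|z|\le\ell$. With $s_0\coloneqq\max\{t_0-\tau,0\}$, it follows that, on $[-\ell,\ell]\times[s_0,t_0]$,
\[
h^\sharp(z,s)\le W+1+\big[\Psi(x_0-cr+z,s)-\Psi_*\big]-fr,\qquad r=t_0-s.
\]
The bracket is always at most $C\log N$, and it is at most $2-(K+2)W$ if $s=0$. Whether $s_0=t_0-\tau$ or $s_0=0$, the event \eqref{eq:bad} occurs, a contradiction. So $\Psi_*<(K+2)W$, and on $[-N,N]\times[0,N]$ we have
\[
h-U\le e_N+CW+fN\le e_N+N^{4/9+6\delta}.\qedhere
\]
\end{proof}

\subsection{Local equilibrium}

\begin{proof}[Proof of Theorem \ref{th:sandwich}]
By particle-hole symmetry, it suffices to prove the upper bound. We may assume that $\rho+\theta<1$. For $i=0,1,2,3$, let $q_i\coloneqq\rho+i\theta/3$, let $k_i$ be the height function of $\xi^{q_i}$, and put $D_i\coloneqq h-k_i$. Set $d\coloneqq N^{1/2+\delta}/2$. By Hoeffding's inequality and Proposition \ref{pr:char}, w.o.p.
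\begin{equation}\label{eq:flat}
|k_i(x,s)-q_ix+G(q_i)s|\le d,\qquad x\in\Z,\quad|x|\le(v+1)N,\quad s\in\{0,N\}.
\end{equation}
We work on the event where \eqref{eq:speed} and \eqref{eq:flat} hold. By \eqref{eq:excess}, each $D_i(\cdot,0)$ is almost nonincreasing in the window:
\begin{equation}\label{eq:almost}
D_i(x',0)\le D_i(x,0)+e+2d\qquad\text{for }x\le x'.
\end{equation}

Suppose that $\eta_N(z)>\xi_N^{q_3}(z)$ for some $|z|\le N$. Let $y$ be the path given by Lemma \ref{lem:paths}(b), and put $y_0\coloneqq y(0)$. Since $\xi^{q_i}\le\xi^{q_3}$, for each $i$ there are sites $x_i^-\le y_0\le x_i^+$ in the window such that
\[
D_i(x_i^-,0)\le D_i(z,N)\le D_i(x_i^+,0).
\]
By \eqref{eq:almost}, $|D_i(z,N)-D_i(y_0,0)|\le e+2d$. Inserting \eqref{eq:flat}, we get
\[
\big|h(z,N)-h(y_0,0)-q_i(z-y_0)+G(q_i)N\big|\le e+4d,\qquad i=0,1,2,3.
\]
The point is that $y_0$ does not depend on $i$. Taking the third finite difference in $i$ removes the terms that are affine in $q_i$. Since $G'''=-24$, we are left with
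\[
24(\theta/3)^3N\le8(e+4d),
\]
that is, $\theta^3N\le9e+18N^{1/2+\delta}$. This contradicts $\theta^3N=27(e+N^{1/2+\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Let $\rho\coloneqq u(x,t)$ and fix $\theta>0$. By Lemma \ref{lem:back}, for every small $s>0$, the set of $y$ with $|y-x|\le(v+2)s$ and $|u(y,t-s)-\rho|>\theta$ has measure at most $\theta^3s$. Fix such an $s$. For $y<y'$ in this interval,
\[
(\rho-\theta)(y'-y)-\theta^3s\le U(y',t-s)-U(y,t-s)\le(\rho+\theta)(y'-y)+\theta^3s.
\]
Put $N\coloneqq s/\eps$. By Corollary \ref{cor:macro}, with probability tending to $1$, the configuration $\tau_{\lfloor x/\eps\rfloor}\eta_{(t-s)/\eps}$ satisfies \eqref{eq:excess} with $e=2\theta^3N$ and with densities $\max\{\rho-\theta,0\}$ and $\min\{\rho+\theta,1\}$.

We apply the Markov property and Theorem \ref{th:sandwich} with $\delta=1/4$. Since $3(2\theta^3+o(1))^{1/3}\le4\theta$, the configuration $\tau_{\lfloor x/\eps\rfloor}\eta_{t/\eps}$ lies between $\xi_N^{\rho-5\theta}$ and $\xi_N^{\rho+5\theta}$ on $[-N,N]$, with probability tending to $1$. So does $\xi_N^\rho$, which has law $\nu_\rho$. The two bounding configurations differ at a given site with probability at most $10\theta$. Hence, for a function $f$ depending on $n$ sites,
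\[
\limsup_{\eps\to0}\big|\E f(\tau_{\lfloor x/\eps\rfloor}\eta_{t/\eps})-\nu_\rho(f)\big|\le20\,n\,\theta\,\|f\|_\infty.
\]
Letting $\theta\to0$ concludes the proof.
\end{proof}

\section{Hydrodynamic limit on the half-line}\label{sec:half}

DEP on $\{1,2,\dots\}$ is the process $\eta^+$ with generator $\sum_{x\ge1}\cL_x$. Its height function is $h^+(x,t)\coloneqq\sum_{y=1}^x\eta_t^+(y)$, interpolated linearly. Given a measurable profile $u_0:\R_+\to[0,1]$, we \emph{extend it by $1/2$ on the negative half-line}. We let $u$ be the resulting entropy solution on $\R$, and $U$ its height function with $U(0,0)=0$.

\begin{theorem}[Half-line hydrodynamics and self-organized criticality]\label{th:half}
\leavevmode
\begin{enumerate}[(a)]
\item For every $\delta>0$ and every initial configuration, w.o.p.,
\[
\sup_{0\le x,t\le N}|h^+(x,t)-U(x,t)|\le2\sup_{0\le x\le(v+2)N}|h^+(x,0)-U(x,0)|+N^{9/14+\delta}.
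\]
\item If the initial laws are associated to $u_0$ on $\R_+$, then the conclusion of Theorem \ref{th:local} holds for $\eta^+$ at every $t>0$ and every continuity point $x>0$ of $u(\cdot,t)$.
\item For $R>0$, let $m(R)\coloneqq\min\{\int_0^Ru_0,\int_0^R(1-u_0)\}$. Then $u(x,t)=1/2$ for $0<x<2m(R)$ and $t\ge3R$.
\end{enumerate}
In particular, suppose that $\int_0^\infty u_0=\int_0^\infty(1-u_0)=\infty$. Then, for every $x>0$ and all sufficiently large $t$, the law of $\tau_{\lfloor x/\eps\rfloor}\eta^+_{t/\eps}$ converges to $\nu_{1/2}$ as $\eps\to0$.
\end{theorem}

\begin{proof}
The flux $G$ vanishes at $0$, $1/2$ and $1$. It is negative and convex on $(0,1/2)$, and positive on $(1/2,1)$. By (F2), $\min\{x/2,0\}$ and $\max\{x/2,x\}$ are therefore time-independent macroscopic height functions. They enclose $U$ at time $0$, hence at all times by (F1). In particular,
\begin{equation}\label{eq:bc}
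U(0,t)=0,\qquad t\ge0.
\end{equation}

(a) Let $\eta$ be the DEP on $\Z$ that is driven by the same clocks and starts from $\eta_0^+$, extended by an alternating configuration. Set $D\coloneqq h^+-h$ on $\{0,1,\dots\}$, so that $D(\cdot,0)=0$. Rings at $x\ge1$ act on $h^+$ and $h$ by the same rule, while rings at $x\le0$ affect $h$ only at sites $\le1$. The paths of Lemma \ref{lem:paths}(a) can thus be built backward until they reach time $0$ or the set $\{0,1\}$. On this set, $|D|\le1+|h(0,\cdot)|$. Consequently,
\[
\sup_{0\le x,t\le N}|h^+(x,t)-h(x,t)|\le1+\sup_{t\le N}|h(0,t)|.
\]
By \eqref{eq:bc}, Theorem \ref{th:rate}(a) bounds both $|h-U|$ and $|h(0,\cdot)|$. Applying it with $\delta/2$ proves (a).

(b) Repeat the proof of Theorem \ref{th:local}, using (a) in place of Corollary \ref{cor:macro} and choosing $s<x/(v+2)$. At time $(t-s)/\eps$, start a DEP on $\Z$ from any extension of $\eta^+$. By \eqref{eq:speed}, w.o.p.\ no backward path from a bounded neighborhood of $\lfloor x/\eps\rfloor$ at time $t/\eps$ reaches the boundary within time $s/\eps$. The two processes then agree in this neighborhood at time $t/\eps$, and Theorem \ref{th:sandwich} applies to the one on $\Z$.

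(c) Let $m\coloneqq m(R)$, so that $2m\le R$. Since $G(1/4)=-3/16$, the function
\[
V(x,t)\coloneqq\min\Big\{\frac x2,\ \frac{x-R}4+\frac{3t}{16},\ m\Big\}
\]
is a minimum of three affine solutions. The jumps of $\partial_xV$ are downward and lie in $[0,1/2]$, where $G$ is convex. By (F2), $V$ is a macroscopic height function. At time $0$ we have $V\le U$: use the first term for $x\le0$, the second on $[0,R]$, and the third for $x\ge R$. By (F1), $V\le U$ at all times.

For $0\le x\le2m$ and $t\ge3R$, we have $V(x,t)=x/2$, and therefore $U(x,t)\ge x/2$. The same argument applied to $x-U$ gives the reverse inequality, which proves (c). The last assertion follows from (b) and (c), since $m(R)\to\infty$.
\end{proof}

\begin{remark}
The two divergence conditions cannot be dropped, because the total masses of particles and of holes are conserved. Theorem \ref{th:half} takes $\eps\to0$ before $t\to\infty$. It does not describe the stationary measures on the half-line, and the two fluctuation conjectures of \cite[Section 1]{SSS26} are not addressed here.
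\end{remark}

\end{document}
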